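\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}

\begin{document}

\title[Local equilibrium for the QSSEP with interactions]
{Local equilibrium and the area law for the Quantum Symmetric Simple Exclusion Process with interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quantum Symmetric Simple Exclusion Process (QSSEP) is a chain of $N$ sites carrying noisy free fermions between two reservoirs. The entropy of its steady state falls short of local equilibrium by an amount of order $N$. Gullans and Huse predicted that interactions make this deficit bounded, and with it the mutual information. We add a random density-density interaction of strength $\gamma$. For all reservoir densities in $(0,1)$ and all fixed $\gamma>0$, we prove that the deficit is $O(\log N)$ for a nearest neighbour interaction, and $O(1)$ when the range is at least a large multiple of $\log N$. We also locate the crossover: for a nearest neighbour interaction and unequal reservoirs, the deficit is $o(N)$ if and only if $\gamma N^2\to\infty$.
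\end{abstract}

\maketitle

\section{Introduction}
The symmetric exclusion process between two reservoirs is the basic solvable model of a diffusive system carrying a current, see \cite{D}. In its quantum version, the QSSEP \cite{BBJ,BJ1}, the hopping amplitudes are Brownian and the steady state is a random density matrix $\rho$. The mean of $\rho$ is classical, but its fluctuations are not. Bernard and Jin \cite{BJ2} described them by loop polynomials, Biane \cite{B} recognized these polynomials as free cumulants, and Bernard and Hruza \cite{BH} used this structure to derive a volume law for the mutual information. All of this relies on the Hamiltonian being quadratic. Since the model is meant as a step towards a fluctuation theory of diffusive quantum systems \cite{HB}, one needs to know what happens when the particles interact.

A convenient quantity for this purpose is the entropy deficit
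$$\Delta S=S(\nu)-\E S(\rho),$$
where $\nu$ is the product state with the same density profile as $\rho$. It bounds the expected mutual information between any two disjoint sets of sites, as well as the total weight of the coherences described by the loop polynomials. We add to the QSSEP a random density-density interaction of strength $\gamma$ and range $r$. For unequal reservoirs we obtain:
$$
\begin{array}{lll}
r=1,&\gamma=O(N^{-2}):&\Delta S\geq cN,\\
r=1,&\gamma N^2\to\infty:&\Delta S=o(N),\\
r=1,&\gamma>0\text{ fixed}:&\Delta S=O(\log N),\\
r\geq K\log N,\quad&\gamma>0\text{ fixed}:\quad&\Delta S=O(1).
\end{array}
$$
Thus, for a typical realization of the noise, an arbitrarily weak fixed interaction brings the whole many-body state to local equilibrium, up to a logarithmic amount of entropy.

The passage from a volume law to an area law was predicted by Gullans and Huse \cite{GH} for a closely related random circuit, by a non-rigorous analysis at small density difference. Bernard, H\"ubner and Scopa \cite{BHS} recently studied an interaction which modifies the hopping amplitudes. Under a factorization hypothesis, they found a crossover at coupling $\lambda\sim1/N$ in the finite range case. Our $\gamma$ plays the role of $\lambda^2$. The rigorous results known to us concern other objects: the classical steady state \cite{Ba}, which is the mean of $\rho$ and does not depend on $\gamma$, and fixed points of rapidly mixing deterministic Lindbladians \cite{KE,BCLMP}. For $r=1$ our bound misses the predicted strict area law by a factor $\log N$. This factor is the length of the longest empty or full stretches of the chain, in which interactions are inactive. Such stretches are known to slow down the growth of R\'enyi entropies \cite{RPK,Hu}.

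In the picture of \cite{GH}, the current creates coherences at rate $1/N$, and interactions carry them to the reservoirs in a time of order $N$ instead of $N^2$. Our proof does not follow this motion. We view the second moment of $\rho$ as a positive operator on a space of dimension $4^N$, and study its Schatten $p$-norm with $1-1/p=\theta/N$. This norm differs from the trace by a factor at most $4^\theta$. The current makes it grow at rate at most $C/N$, while the noise makes it decay at rate $\theta/N$ times a Dirichlet form. A Poincar\'e inequality then controls the off-diagonal part of $\rho$, and the diagonal part is handled by a smoothing estimate for the classical process. The Poincar\'e inequality expresses the cost of a domain wall between two pairings of replicas, an idea which comes from the physics of random circuits \cite{KVH,RPK,LM}.

Section 2 defines the model. Section 3 collects what we need about the classical process, and section 4 studies the second moment. The area law is stated and proved in section 5, and the crossover in section 6.

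\section{The model}
Let $\Omega=\{0,1\}^N$. On $\ell^2(\Omega)$, let $s_j^\pm$ be the raising and lowering operators at site $j$, and $n_j=s_j^+s_j^-$. Fix $\alpha,\beta\in(0,1)$, and let $0\leq\gamma\leq1$ and $1\leq r\leq N$. The noise operators are the two hopping operators of each bond,
$$\tfrac1{\sqrt2}(s_j^+s_{j+1}^-+s_j^-s_{j+1}^+),\qquad \tfrac i{\sqrt2}(s_j^+s_{j+1}^--s_j^-s_{j+1}^+),\qquad 1\leq j<N,$$
and the interaction operators $\sqrt{\gamma/r}\,n_xn_y$ for $1\leq y-x\leq r$. With an independent real Brownian motion $B^X$ for each noise operator $X$, the density matrix solves the It\^o equation
\begin{equation}\label{sde}
d\rho_t=\sum_X\Big(-i[X,\rho_t]\,dB^X_t-\tfrac12[X,[X,\rho_t]]\,dt\Big)+\mathcal L_{bdry}(\rho_t)\,dt.
\end{equation}
Here, writing $\Gamma[Y]\rho=Y\rho Y^*-\frac12\{Y^*Y,\rho\}$,
$$\mathcal L_{bdry}=\alpha\Gamma[s_1^+]+(1-\alpha)\Gamma[s_1^-]+\beta\Gamma[s_N^+]+(1-\beta)\Gamma[s_N^-].$$
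Let $c_j$ be the Jordan--Wigner fermions. For $\gamma=0$, and on observables which conserve the number of particles, (\ref{sde}) is the open QSSEP.

A {\sl steady state} is a random density matrix $\rho$ whose law is stationary for (\ref{sde}). Steady states exist by compactness, and the results below hold for any of them. The diagonal of $\E\rho_t$ follows the classical open exclusion process. Therefore the diagonal of $\E\rho$ is the stationary measure $\mu$ of that process, with profile $\bar n_j=\alpha+(\beta-\alpha)j/(N+1)$. Let $\nu$ be the product measure with this profile. We identify measures with diagonal matrices. With $S$ the von Neumann entropy and $D$ the relative entropy,
\begin{equation}\label{split}
\Delta S=\E D(\rho\|\nu)=\E D(\rho\|\mu)+D(\mu\|\nu).
\end{equation}

Put $G_{ij}=\Tr(\rho c_j^\dagger c_i)$ and $\bar G=\mathrm{diag}(\bar n_j)$. For disjoint sets of sites $A,B$ one has
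\begin{equation}\label{conseq}
I(A:B)\leq D(\rho\|\nu),\qquad 2\Tr(G-\bar G)^2\leq D(\rho\|\nu).
\end{equation}
The first inequality holds because $I(A:B)\leq D(\rho_{AB}\|\nu_A\otimes\nu_B)$. For the second, $S(\rho)$ is at most the sum of the binary entropies of the eigenvalues of $G$, so that
$$D(\rho\|\nu)\geq\Tr\big[G(\log G-\log\bar G)+(1-G)(\log(1-G)-\log(1-\bar G))\big].$$
One then applies the binary Pinsker inequality to each pair of eigenvalues of $G$ and $\bar G$.

Conjugation by $\exp(i\sum_j\phi_jn_j)$ rotates the two Brownian motions of each bond. Hence it maps steady states to steady states, and it preserves $D(\rho\|\nu)$. Taking the $\phi_j$ independent and uniform, we may and do assume that the law of $\rho$ is invariant under these {\sl phases}. In particular $\E\rho=\mu$.

Unless otherwise indicated, the constants $c,C$ and those in $O(\cdot)$ depend only on $\alpha,\beta$. Since $\Delta S\leq CN$ trivially, we assume that $N$ is large.

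\section{The averaged state}
For $a\in\Omega$, let $a^j$ be obtained by exchanging sites $j$ and $j+1$. The classical generator is $L=-\sum_{e=0}^N\nabla_e$. Here $\nabla_jg(a)=g(a)-g(a^j)$ for $1\leq j<N$, while $\nabla_0g$ is $g$ minus its average when $a_1$ is resampled with parameter $\alpha$, and $\nabla_N$ is defined likewise with $a_N$ and $\beta$. We call $e$ a {\sl move}. In this section, norms and scalar products are those of $L^2(\mu)$, and
$$\cD(g)=-\mathrm{Re}\langle g,Lg\rangle\asymp\sum_e\|\nabla_eg\|^2.$$

\subsection{Matrix ansatz and excedances}
Write configurations as words, and let $J=(\alpha-\beta)/(N+1)$. The matrix ansatz \cite{DEHP,D} relates the stationary measures of sizes $N$ and $N-1$:
\begin{equation}\label{ansatz}
\begin{aligned}
\mu_N(u10w)-\mu_N(u01w)&=J\big(\mu_{N-1}(u0w)+\mu_{N-1}(u1w)\big),\\
\alpha\mu_N(0w)-(1-\alpha)\mu_N(1w)&=J\mu_{N-1}(w),\\
(1-\beta)\mu_N(w1)-\beta\mu_N(w0)&=J\mu_{N-1}(w).
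\end{aligned}
\end{equation}
For $(\alpha,\beta)=(1,0)$, the stationary measure is the law of $\tau_j=1_{\{\sigma(j)>j\}}$, $1\leq j\leq N$, where $\sigma$ is a uniform permutation of $N+1$ letters. This is the case $q=1$ of \cite{CW}, after a cyclic shift of positions. In general, given $\tau$, take the $a_j$ independent, with parameter $\alpha$ if $\tau_j=1$ and $\beta$ if $\tau_j=0$. This randomization commutes with exchanges and turns the reservoirs $(1,0)$ into $(\alpha,\beta)$, so $a$ has law $\mu$. In particular $\mu(a)\geq c^N$.

\begin{lemma}\label{basic}
(i) If the word $z$ is obtained by deleting a letter of $a$, then $\mu_{N-1}(z)\leq C\mu_N(a)$. Consequently $\mu$ satisfies detailed balance for each move up to a factor $1+O(1/N)$.

(ii) There are $\delta,K_0>0$ with the following property. Let $K_0\log N\leq R\leq N$. Call $a$ {\sl good} if every interval of $R$ sites contains at least $\delta R$ bonds with $a_j\neq a_{j+1}$, and {\sl bad} otherwise. Then $\mu(\mathrm{bad})\leq N^{-12}$.
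\end{lemma}
\begin{proof}
Remove a letter $k$ from its cycle in $\sigma$ and relabel in increasing order. The result is a uniform permutation of $N$ letters. Its excedance word is $\tau$ with the $k$-th letter deleted, except possibly at $\sigma^{-1}(k)$. Given $\sigma$, the probabilities of $a$ and $z$ are therefore products which differ in boundedly many factors, and each factor lies in $[c,1]$. This proves the inequality in (i), and the consequence follows from (\ref{ansatz}).

Given $\tau$, disjoint bonds have unequal endpoints independently, each with probability at least $c$. Hoeffding's inequality and a union bound give (ii).
\end{proof}

\subsection{Distance to local equilibrium}
The order of magnitude in the next lemma was found in \cite{DLS}. We prove it by the entropy method, in the form used in \cite{JM}.
\begin{lemma}\label{classical}
$D(\mu\|\nu)\leq C$.
\end{lemma}
\begin{proof}
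Let $g=\mu/\nu$ and let $q(a,a')$ be the jump rates. Use $\mu(L\log g)=0$ and the inequality $x\log(y/x)\leq y-x-(\sqrt y-\sqrt x)^2$ to get
$$\mathcal I:=\sum_{a,a'}\nu(a)q(a,a')\big(\sqrt{g(a')}-\sqrt{g(a)}\big)^2\leq\nu(Lg).$$
With $\varphi_j=(a_j-\bar n_j)/(\bar n_j(1-\bar n_j))$, one has $\nu(a^j)/\nu(a)=(1-J\varphi_j)(1+J\varphi_{j+1})$. The two reservoirs contribute multiples of $\varphi_1$ and $\varphi_N$ to $\nu L/\nu$. Since $\mu(\varphi_j)=0$, it follows that $\nu(Lg)=-J^2\sum_j\mu(\varphi_j\varphi_{j+1})$. Now $\tau_j=\tau_{j+1}=1$ with probability $(N-j)^2/(N(N+1))$, so neighbouring covariances are $O(1/N)$. Thus $\mathcal I\leq CN^{-2}$.

To flip site $j$, carry its content to site $1$, flip it and carry it back. This takes fewer than $2N$ moves, along which $\nu$ changes by a bounded factor. By Cauchy--Schwarz, the $\nu$-Dirichlet form of this flip, evaluated at $\sqrt g$, is at most $CN\mathcal I$. The logarithmic Sobolev inequality for Bernoulli product measures gives $D(\mu\|\nu)\leq CN^2\mathcal I$.
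\end{proof}

\subsection{A smoothing estimate}
Put $\kappa=1/(2N^3)$ and $k(t)=\max_{1\leq j<N}\|\nabla_je^{tL}\|^2$. The proof below uses two classical devices: a cycle decomposition to obtain a sector condition (see \cite{KLO}), and a discrete Bochner inequality (see \cite{BCDP}).
\begin{lemma}\label{smooth}
One has $\|e^{tL}g-\mu(g)\|\leq Ce^{-t/N^3}\|g\|$, and
\begin{equation}\label{integrals}
\int_0^\infty e^{\kappa t}k(t)\,dt\leq C,\qquad\int_0^\infty e^{\kappa t}\cD(e^{tL}g)\,dt\leq C\|g\|^2.
\end{equation}
\end{lemma}
\begin{proof}
In the stirring construction, the initial content of each site performs a random walk until a reservoir erases it. Hence $e^{tL}-\mu$ has norm at most $CNe^{-ct/N^2}$ on $L^\infty$, and at most $2$ on $L^1(\mu)$. By interpolation and contractivity, its norm on $L^2(\mu)$ is at most $\min(1,C\sqrt Ne^{-ct/N^2})\leq Ce^{-t/N^3}$. The second inequality in (\ref{integrals}) follows by integration by parts, since $2\cD(e^{tL}g)=-\frac d{dt}\|e^{tL}g-\mu(g)\|^2$. We prove the first in three steps.

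{\sl Sector condition.} To each word $z$ of length $N-1$, associate the following cycle in $\Omega$. Start from $0z$, flip the first letter, and carry this $1$ to the right end, reaching $z1$. Then flip it and carry the $0$ back to the left end. Omit exchanges of equal letters. The cycle has length at most $N+1$, and each edge belongs to at most two cycles. The relations (\ref{ansatz}) say exactly that the stationary current $\mu(a)q(a,a')-\mu(a')q(a',a)$ is the sum of the unit flows along these cycles, with weights $J\mu_{N-1}(z)$. Therefore
$$\mathrm{Im}\langle g,Lg\rangle=\frac J2\sum_z\mu_{N-1}(z)\,\mathrm{Im}\sum_{a\to a'}\overline{(g(a)+g(a'))}\,(g(a')-g(a)),$$
the inner sum being over the cycle of $z$. This sum is unchanged when a constant is subtracted from $g$, so its modulus is at most $2(N+1)\sum_{a\to a'}|g(a')-g(a)|^2$. By Lemma \ref{basic}, $|\mathrm{Im}\langle g,Lg\rangle|\leq C\cD(g)$. Thus $e^{\zeta L}$ is a contraction for $\zeta$ in a sector of fixed angle, and Cauchy's formula gives
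\begin{equation}\label{analytic}
\|Le^{tL}g\|\leq C\|g\|/t,\qquad\cD(e^{tL}g)\leq C\|g\|^2/t.
\end{equation}

{\sl Bochner inequality.} Expand $\|Lg\|^2=\sum_{e,e'}\langle\nabla_eg,\nabla_{e'}g\rangle$. Given two moves $e\neq e'$, split $\Omega$ into their orbits, which have at most four points. On each orbit, let $\pi$ be the measure which is reversible for both moves and has the same mass as $\mu$. Then $\mu/\pi=1+O(1/N)$.

Suppose first that $|e-e'|\geq2$. The nontrivial orbits are products of two pairs. Take the orthogonal (Hoeffding) decompositions with respect to $\pi$:
$$\mu/\pi=1+\phi_e+\phi_{e'}+\phi_{ee'},\qquad g=g_0+g_e+g_{e'}+g_{ee'}.$$
Here $\phi_e,\phi_{e'}=O(1/N)$. Applying (\ref{ansatz}) twice, together with Lemma \ref{basic}, gives $\phi_{ee'}=O(N^{-2})$. Up to factors $1$ or $2$, one has $\nabla_eg=g_e+g_{ee'}$ and $\nabla_{e'}g=g_{e'}+g_{ee'}$. In $L^2(\pi)$ norms, the real part of their $\mu$-scalar product is at least
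$$\tfrac12|g_{ee'}|^2-CN^{-1}|g_{ee'}|(|g_e|+|g_{e'}|)-CN^{-2}|g_e||g_{e'}|\geq-CN^{-2}(|g_e|^2+|g_{e'}|^2).$$
All these pairs together contribute at least $-C\cD(g)/N$.

The remaining terms are the sum over $0\leq e<N$ of
$$w_e\|\nabla_eg\|^2+w_{e+1}\|\nabla_{e+1}g\|^2+2\,\mathrm{Re}\langle\nabla_eg,\nabla_{e+1}g\rangle,$$
where $w_0=w_N=1$ and $w_j=1/2$ otherwise. Let $Q_e$ be this expression with $\mu$ replaced by $\pi$. The replacement costs $O(\cD(g)/N)$ in total. For $e=0$, write $g=g_0+g_1\chi_1+g_2\chi_2+g_{12}\chi_1\chi_2$ on an orbit, where $\chi_1,\chi_2$ are the centred and normalized occupations. The contribution to $Q_0$ is a positive multiple of $|2g_1-g_2|^2+|g_{12}|^2$. So $Q_0\geq0$, and similarly $Q_{N-1}\geq0$. For $1\leq j\leq N-2$, a nontrivial orbit is a path of three points of equal weight $\pi_0$. If $x,y$ are the two successive increments of $g$ along it, its contributions to $Q_j$, $\|\nabla_jg\|_\pi^2$ and $\|\nabla_{j+1}g\|_\pi^2$ are $\pi_0|x-y|^2$, $2\pi_0|x|^2$ and $2\pi_0|y|^2$. We conclude that
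$$\sum_{j=1}^{N-2}Q_j\leq\|Lg\|^2+\frac CN\cD(g),\qquad\big|\,\|\nabla_jg\|_\pi-\|\nabla_{j+1}g\|_\pi\big|\leq\sqrt{2Q_j}.$$

{\sl Conclusion.} The maximum of the sequence $\|\nabla_jg\|^2$ is at most its mean plus its total variation. By Cauchy--Schwarz,
$$\max_j\|\nabla_jg\|^2\leq C\sqrt{\cD(g)}\,\|Lg\|+CN^{-1/2}\cD(g).$$
With (\ref{analytic}), this gives $k(t)\leq C(t^{-3/2}+N^{-1/2}t^{-1})$. Moreover $k(t)\leq C$, and $k(t)\leq Ck(t/2)e^{-t/N^3}$ by the first assertion of the lemma. The first integral in (\ref{integrals}) is thus at most $C+CN^{-1/2}\log N$.
\end{proof}

\section{The second moment}
\subsection{A modified process}
Fix an integer $R$ with $K_0\log N\leq R\leq N$, and put $T=N^5$. Start (\ref{sde}) from the steady state. Let $\tilde\rho_t$ have the same initial value and the same noise, but the additional drift $\mathcal V=\sum_{a\text{ bad}}\Gamma[\,|a\rangle\langle a|\,]$. This drift vanishes on the diagonal, and acts on an off-diagonal entry $(a,b)$ as multiplication by $-\frac12(1_{a\text{ bad}}+1_{b\text{ bad}})$. The law of $\tilde\rho_t$ is invariant under phases, and $\E\tilde\rho_t=\mu$.

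If $V$ is the projection on bad configurations, then $\|\mathcal V\rho\|_1\leq2\sqrt{\Tr V\rho}$. For each realization of the noise, the modified flow is completely positive and trace preserving. Variation of constants therefore gives, for $t\leq T$,
$$\E\|\tilde\rho_t-\rho_t\|_1\leq2T\sqrt{\mu(\mathrm{bad})}\leq2/N.$$
By the Fannes--Audenaert inequality \cite{A} and $\mu\geq c^N$, two states at trace distance $d$ have relative entropies with respect to $\mu$ which differ by at most $CNd+\log2$.

Now consider the vector of $\cH=\ell^2(\Omega\times\Omega)$ and the positive operator on $\cH$ given by
$$v_t(a,b)=\frac{\tilde\rho_t(a,b)}{(\mu(a)\mu(b))^{1/4}},\qquad\omega(t)=\E\,|v_t\rangle\langle v_t|.$$
The number $\log\|v_t\|^2$ is the sandwiched R\'enyi divergence of order $2$, which is at least $D(\tilde\rho_t\|\mu)$ by \cite{MDSFT}. With (\ref{split}), Lemma \ref{classical} and Jensen's inequality, we get $\Delta S\leq C+\log\Tr\omega(t)$ for every $t\leq T$. Define
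$$\bar\omega=Z^{-1}\int_0^Te^{\kappa t}\omega(t)\,dt,\qquad Z=\int_0^Te^{\kappa t}dt\geq e^{N^2/2}.$$
Let $0<s\leq1/2$ and $p=1/(1-s)$. Since $\dim\cH=4^N$, H\"older's inequality for the Schatten norms gives
\begin{equation}\label{reduction}
\Delta S\leq C+sN\log4+\log\|\bar\omega\|_p.
\end{equation}
Also $\|\bar\omega\|_p\geq1$, because $v_t$ has scalar product $\Tr\tilde\rho_t=1$ with the unit vector $\sqrt\mu$.

\subsection{Dissipation}
Let $P$ be the projection of $\cH$ which acts on the pair $(a_N,b_N)$ as the projection on $\sqrt{1-\beta}\,e_{00}+\sqrt\beta\,e_{11}$. Let $V'$ be the projection on the pairs $(a,b)$ with $a$ bad and $a\neq b$. For a selfadjoint operator $f$ on $\cH$, put
$$\cE(f)=\sum_X\|[\ad_X,f]\|_2^2+\|(1-P)f\|_2^2+\|V'f\|_2^2,$$
where $\ad_Xv=[X,v]$.

\begin{lemma}\label{dissipation}
For $f=\bar\omega^{p/2}$ one has $\cE(f)\leq\dfrac C{sN}\Tr f^2$.
\end{lemma}
\begin{proof}
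The vector $v_t$ solves $dv=\sum_X(-iA_Xv\,dB^X-\frac12A_X^2v\,dt)+\cK v\,dt$. Here $A_Xv=\tilde Xv-v\tilde X^*$ with $\tilde X=\mu^{-1/4}X\mu^{1/4}$, and $\cK$ is the corresponding conjugate of $\mathcal L_{bdry}+\mathcal V$. So $\omega'=\cM\omega$, with
$$\cM\omega=\sum_X\big(A_X\omega A_X^*-\tfrac12A_X^2\omega-\tfrac12\omega A_X^{*2}\big)+\cK\omega+\omega\cK^*.$$
For $x,y\geq0$ one has $x^{2s}y^{2-2s}\leq2sxy+(1-2s)y^2=sx^2+(1-s)y^2-s(x-y)^2$. This is the refined Young inequality of \cite{KM}. Apply it to pairs of eigenvalues of $f$. For any operator $A$, this gives
$$\Tr(\bar\omega^{p-1}A\bar\omega A^*)\leq\Tr\big(f^2(sAA^*+(1-s)A^*A)\big)-s\|[A,f]\|_2^2.$$
Write $A_X=A_++A_-$, with $A_+$ selfadjoint and $A_-$ antiselfadjoint. Then $\|[A_X,f]\|_2\geq\|[A_+,f]\|_2$, and hence
\begin{equation}\label{young}
\begin{aligned}
\Tr(\bar\omega^{p-1}\cM\bar\omega)\leq{}&\Tr\Big(f^2\Big(\sum_X\big((1-2s)[A_+,A_-]-2A_-^2\big)+\cK+\cK^*\Big)\Big)\\
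&-s\sum_X\|[A_+,f]\|_2^2.
\end{aligned}
\end{equation}

For an interaction operator, $A_+=\ad_X$ and $A_-=0$. For a hopping operator on the bond $j$, put $u_j(a)=\frac14\log(\mu(a^j)/\mu(a))=O(1/N)$. The selfadjoint and antiselfadjoint parts $X_\pm$ of $\tilde X$ have entries $X(a,a^j)\cosh u_j(a)$ and $X(a,a^j)\sinh u_j(a)$. Moreover $A_+v=[X_+,v]$ and $A_-v=\{X_-,v\}$. It follows that
$$\|A_+-\ad_X\|\leq CN^{-2},\qquad\|A_-\|\leq C/N,\qquad[A_+,A_-]v=\{[X_+,X_-],v\}.$$
The matrix $[X_+,X_-]$ is diagonal, with entries $-\frac12\sinh2u_j(a)$. Now
$$\sum_j\sinh2u_j(a)=\frac12\sum_j\Big(\frac{\mu(a^j)}{\mu(a)}-1\Big)+O(1/N)=O(1/N).$$
Indeed, by stationarity, $\sum_j(\mu(a^j)-\mu(a))$ is balanced by the two boundary currents, which are $O(\mu(a)/N)$ by (\ref{ansatz}) and Lemma \ref{basic}. So the first sum over $X$ in (\ref{young}) has norm $O(1/N)$.

The right reservoir contributes $-1/2$ to $\cK$ on the pairs with $a_N\neq b_N$. On the other pairs it contributes $-(1-P)+O(1/N)$, by approximate detailed balance. The left reservoir is similar. Adding $\mathcal V$, we get $\cK+\cK^*\leq C/N-(1-P)-V'$. Altogether,
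$$\Tr(\bar\omega^{p-1}\cM\bar\omega)\leq\frac CN\Tr f^2-\frac s2\cE(f).$$
On the other hand, integration by parts gives $\cM\bar\omega\geq-\kappa\bar\omega-Z^{-1}\omega(0)$. Since $\Tr\omega(0)\leq e^{CN}\leq Z/N$ and $\|\bar\omega\|_p\geq1$, the left hand side above is at least $-(2/N)\Tr f^2$.
\end{proof}

\subsection{Coloured diagrams}
By invariance under phases, the matrix element of $f=\bar\omega^{p/2}$ between $(a,b)$ and $(c,d)$ vanishes unless $a-b=c-d$. We call a quadruple $\xi=(a,b;c,d)$ with this property a {\sl diagram}, and put $F(\xi)=|f(\xi)|$. Each site $x$ of a diagram has one of three colours:
$$\text{{\sl red} if }a_x=c_x\neq b_x=d_x,\qquad\text{{\sl blue} if }a_x=b_x\neq c_x=d_x,\qquad\text{{\sl white} otherwise.}$$
At a white site the four bits are equal. We record what each term of $\cE(f)$ controls.

\subsubsection{Interactions}
If one of $x,y$ is red and the other blue, exactly one of the products $a_xa_y$, $b_xb_y$, $c_xc_y$, $d_xd_y$ equals $1$. Therefore
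\begin{equation}\label{kill}
\sum_\xi F(\xi)^2\,\#\{\text{red-blue pairs at distance at most }r\}\leq\frac r\gamma\,\cE(f).
\end{equation}

\subsubsection{Hopping}
For $\vartheta\in\{\pi/4,\pi/2\}$, let $U=\exp\big(i\vartheta(s_j^+s_{j+1}^-+s_j^-s_{j+1}^+)\big)$ and $\mathbf Uv=UvU^*$. Let $\epsilon_j(\xi)$ be the sum, over the two values of $\vartheta$, of $|(f-\mathbf Uf\mathbf U^*)(\xi)|$. Since $\|f-e^{itA}fe^{-itA}\|_2\leq|t|\,\|[A,f]\|_2$ for selfadjoint $A$,
$$\sum_{j,\xi}\epsilon_j(\xi)^2\leq C\cE(f).$$
Let $\xi^j$ be obtained by exchanging sites $j,j+1$ in all four words. For $\vartheta=\pi/2$, the matrix $U$ is the exchange up to phases, and these phases cancel when neither site is red. So
\begin{equation}\label{exchange}
\begin{aligned}
|F(\xi)-F(\xi^j)|&\leq\epsilon_j(\xi)&&\text{always},\\
|f(\xi)-f(\xi^j)|&\leq\epsilon_j(\xi)&&\text{if neither $j$ nor $j+1$ is red}.
\end{aligned}
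\end{equation}
Next, freeze all the other sites and consider the diagrams in which each of the four words reads $10$ or $01$ on the bond. There are six of them, two of each colour: $\xi_w,\xi_w',\xi_b,\xi_b',\xi_r,\xi_r'$. For $\vartheta=\pi/4$, direct multiplication shows that $(\mathbf Uf\mathbf U^*)(\xi_w)$ is one quarter of the sum of $f$ over these six diagrams. Combining this with (\ref{exchange}),
\begin{equation}\label{convert}
|2f(\xi_w)-2f(\xi_b)-f(\xi_r)-f(\xi_r')|\leq5\epsilon_j(\xi_w)+\epsilon_j(\xi_b).
\end{equation}

\subsubsection{The reservoir}
The sum of $F^2$ over diagrams in which $N$ is red is at most $\|(1-P)f\|_2^2$. If $N$ is white in $\xi$, flipping $a_N$ and $b_N$ gives a diagram $\xi^*$ in which $N$ is blue. The map $\xi\mapsto\xi^*$ is injective. Taking the component orthogonal to $\sqrt{1-\beta}\,e_{00}+\sqrt\beta\,e_{11}$, we get
\begin{equation}\label{reservoir}
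F(\xi)\leq CF(\xi^*)+\epsilon_N(\xi),\qquad\text{with }\sum_\xi\epsilon_N(\xi)^2\leq C\cE(f).
\end{equation}

\subsection{A Poincar\'e inequality}
Cut $[1,N]$ into consecutive {\sl blocks} with lengths in $[R,2R)$. Let $H_m$ be the set of diagrams in which some block has at least $m$ red sites, and put $W_m=\sum_{\xi\in H_m}F(\xi)^2$.

\begin{lemma}\label{poincare}
There is $\varepsilon>0$ such that, for $\gamma>0$ and $1\leq m\leq\varepsilon R$,
$$W_m\leq C\Big(R+\frac r{m\gamma}\Big)\cE(f).$$
If $R=\lfloor r/4\rfloor$, then $W_1\leq C\gamma^{-1}\cE(f)$.
\end{lemma}
\begin{proof}
For $\xi\in H_m$, let $B$ be the rightmost block with at least $m$ red sites. If $B$ is not the last block, let $B'$ be the next one. We split $H_m$ into four classes.

{\sl Class 1: $a$ is bad.} As $a\neq b$, these diagrams contribute at most $\|V'f\|_2^2$. In the other classes $a$ is good.

{\sl Class 2: $B'$ exists and has fewer than $\varepsilon R$ blue sites.} The block $B'$ also has fewer than $\varepsilon R$ red sites. If $\varepsilon\leq\delta/8$, it contains at least $\delta R/2$ bonds whose endpoints are white and unequal. For each such bond, (\ref{convert}) with $\xi_w=\xi$ gives
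$$F(\xi)^2\leq C_0\big(F(\xi_b)^2+F(\xi_r)^2+F(\xi_r')^2+\epsilon_j(\xi)^2+\epsilon_j(\xi_b)^2\big),$$
where $C_0$ is an absolute constant. Average over these bonds and sum over $\xi$. The error terms contribute at most $C\cE(f)$.

Each recoloured diagram $\xi'$ belongs to $H_m$. Let us count how often it occurs. The rightmost block of $\xi'$ with at least $m$ red sites is $B$ or $B'$, which leaves two choices for $B'$. The bond joins two non-white sites of $B'$, which leaves at most $2\varepsilon R+2$ choices. There are then two choices for $\xi$. The coefficient of $F(\xi')^2$ is thus at most $16C_0(\varepsilon R+1)/(\delta R)$. We fix $\varepsilon$ so that this is at most $1/2$ for large $N$. The class contributes at most $W_m/2+C\cE(f)$.

{\sl Class 3: $B'$ exists and has at least $\varepsilon R$ blue sites.} Select $m$ red sites of $B$. Let $x$ be one of them, and let $y$ be a blue site of $B'$. Carry the content of $y$ to $x+1$ by fewer than $4R$ exchanges, and call $\xi^{x,y}$ the resulting diagram. By (\ref{exchange}),
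\begin{equation}\label{path}
F(\xi)^2\leq2F(\xi^{x,y})^2+8R\sum_{(\zeta,j)}\epsilon_j(\zeta)^2,
\end{equation}
where the sum is over the steps $\zeta\to\zeta^j$ of the path. Average over $(x,y)$, each pair having weight at most $1/(m\varepsilon R)$, and sum over $\xi$.

Given a step $(\zeta,j)$, there are at most two choices for $B$ and $2R$ choices for $y$. These determine $\xi$, by undoing the exchanges, and there remain at most $m$ choices for $x$. So each step has total weight at most $4/\varepsilon$, and the steps contribute at most $CR\cE(f)$. Given the final diagram and its red-blue bond $(x,x+1)$, there are at most $2R$ choices for $y$, each of which determines $\xi$. The total weight is at most $2/(m\varepsilon)$. By (\ref{kill}), the final diagrams contribute at most $Cr\cE(f)/(m\gamma)$.

{\sl Class 4: $B$ is the last block.} The diagrams with $N$ red contribute at most $\cE(f)$. By (\ref{reservoir}), it remains to treat the diagrams with $N$ blue, and for these we do not use that $a$ is good. Apply (\ref{path}) with $y=N$, averaging over $m$ red sites $x$ of $B$. Now each step has total weight at most $1$, and each final red-blue bond has total weight at most $1/m$. We obtain the same bound as in class 3.

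Adding the four classes and absorbing $W_m/2$ proves the first inequality.

For the second, take $m=1$. Any two sites of $B\cup B'$ are now at distance at most $r$, so no path is needed. If $B$ is the last block and has fewer than $\varepsilon R$ red sites, put $B'=B$. The arguments for classes 1 and 2 are unchanged. A diagram of class 3 has at least $\varepsilon R$ red-blue pairs within range, so (\ref{kill}) bounds this class by $C\cE(f)/\gamma$. Class 4 now consists of the diagrams with at least $\varepsilon R$ red sites in the last block. We reduce as before to the case where $N$ is blue, which again gives at least $\varepsilon R$ red-blue pairs within range.
\end{proof}

\subsection{The diagonal part}
Let $\Pi$ be the projection of $\cH$ on the pairs $(a,a)$, and $\Pi'=1-\Pi$. By invariance under phases, $\Pi$ commutes with $\bar\omega$.

\begin{lemma}\label{diagonal}
$\|\Pi\bar\omega\|_p\leq2+C_1\|\Pi'\bar\omega\|_p$, where $C_1\geq1$ depends only on $\alpha,\beta$.
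\end{lemma}
\begin{proof}
Identify $\Pi\cH$ isometrically with $L^2(\mu)$, so that $\Pi v_t$ becomes $\psi_t(a)=\tilde\rho_t(a,a)/\mu(a)$. If $L^\dagger$ is the adjoint of $L$ in $L^2(\mu)$, then
$$d\psi_t=L^\dagger\psi_t\,dt+\sum_X\mathsf b_X(v_t)\,dB^X_t,\qquad\mathsf b_X(v)(a)=-i[X,\tilde\rho](a,a)/\mu(a).$$
Only the hopping operators contribute. Let $\Pi_j$ be the projection on the pairs $(a,a^j)$ with $a^j\neq a$. These projections are mutually orthogonal and lie below $\Pi'$. For $X$ on the bond $j$, we have $\langle g,\mathsf b_X(v)\rangle=-i\Tr([\bar g,X]\tilde\rho)$. Therefore the maps $E_{X,t}=e^{tL^\dagger}\mathsf b_X$ satisfy
$$|\langle g,E_{X,t}v\rangle|\leq C\|\nabla_je^{tL}g\|\,\|\Pi_jv\|.$$
It follows that $\sum_X\|E_{X,t}v\|^2\leq Ck(t)\|v\|^2$ and $\sum_X\|E_{X,t}^*g\|^2\leq C\cD(e^{tL}g)$.

Consider the completely positive map
$$\Lambda(\omega)=\int_0^\infty e^{\kappa t}\sum_XE_{X,t}\,\omega\,E_{X,t}^*\,dt.$$
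By (\ref{integrals}), both $\Lambda^*(1)$ and $\Lambda(1)$ have norm at most $C$. So $\Lambda$ has norm at most $C$ for the trace norm and for the operator norm. By interpolation, the same holds for every Schatten norm.

By Duhamel's formula and the It\^o isometry,
$$\Pi\omega(t)\Pi=\E\,|e^{tL^\dagger}\psi_0\rangle\langle e^{tL^\dagger}\psi_0|+\int_0^t\sum_XE_{X,t-u}\,\omega(u)\,E_{X,t-u}^*\,du.$$
Integrate against $Z^{-1}e^{\kappa t}dt$ on $[0,T]$. By Lemma \ref{smooth}, the first term has trace at most $1+e^{CN-2t/N^3}$, so its integral has trace at most $2$. The integral of the second term is at most $\Lambda(\bar\omega)=\Lambda(\Pi'\bar\omega)$ in the order of positive operators.
\end{proof}

\section{The area law}
\begin{theorem}\label{area}
Let $\alpha,\beta\in(0,1)$. There are constants $C,K$, depending only on $\alpha,\beta$, such that for all $N\geq2$, $0<\gamma\leq1$ and $1\leq r\leq N$, every steady state of (\ref{sde}) satisfies
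$$\Delta S\leq C\Big(\log N+\frac r\gamma\Big).$$
If $r\geq K\log N$, then $\Delta S\leq C/\gamma$. The same bounds hold for $\E\,I(A:B)$, for any disjoint sets of sites $A$ and $B$, and for $\E\Tr(G-\bar G)^2$.
\end{theorem}
\begin{proof}
For the first bound, take $R=\lceil K_0\log N\rceil$ and $\ell=\log N+r/\gamma$. For the second, take $K=5K_0$, $R=\lfloor r/4\rfloor$ and $\ell=1/\gamma$. Let $s=C_2\ell/N$, where $C_2$ is a large constant. If $s>1/2$, the trivial bound $\Delta S\leq CN$ is enough.

Otherwise put $x=\|\Pi'\bar\omega\|_p$ and $y=\|\Pi\bar\omega\|_p$. Then $\Tr f^2=x^p+y^p$ and $W_1=x^p$. Lemmas \ref{poincare} and \ref{dissipation} give
$$x^p\leq C\ell\,\cE(f)\leq\frac C{C_2}(x^p+y^p).$$
Since $1<p\leq2$, we can choose $C_2$, depending only on $\alpha,\beta$, so that this implies $x\leq y/(2C_1)$. Lemma \ref{diagonal} then gives $y\leq2+y/2$. Hence $y\leq4$, $x\leq2$ and $\|\bar\omega\|_p\leq6$. By (\ref{reduction}),
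$$\Delta S\leq C+C_2\ell\log4.$$
The last assertion follows from (\ref{conseq}).
\end{proof}

Let us compare with the free case. There, by \cite{BJ1}, the polynomial $Q_{12}=x_1(1-x_2)$ governs $\E|G_{ij}|^2$, and $\E\Tr(G-\bar G)^2$ is of order $N$ when $\alpha\neq\beta$. Now take $r=1$ and $\gamma>0$ fixed. For $n\geq2$ and diagonal matrices $\Phi_1,\ldots,\Phi_n$ of norm at most $1$, the theorem gives
$$\frac1N\,\E\big|\Tr\big((G-\bar G)\Phi_1\cdots(G-\bar G)\Phi_n\big)\big|\leq\frac1N\,\E\Tr(G-\bar G)^2=O\Big(\frac{\log N}N\Big).$$
So all the integrated loops of length at least two disappear in the limit.

\section{The crossover from the QSSEP to local equilibrium}
We now let the interaction tend to zero with the size of the system.

\begin{theorem}\label{crossover}
Let $\alpha\neq\beta$ be in $(0,1)$, let $r=1$, and let $\gamma=\gamma_N\in[0,1]$. Choose any steady state for each $N$. Then $\Delta S/N\to0$ if and only if $\gamma_NN^2\to\infty$.
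\end{theorem}
\begin{proof}
{\sl Sufficiency.} Assume that $\gamma N^2\to\infty$. Fix $0<u<\varepsilon/2$, and take
$$s=u,\qquad R=\lceil\max(K_0\log N,\gamma^{-1/2})\rceil=o(N),\qquad m=\lceil uR\rceil.$$
By Lemmas \ref{dissipation} and \ref{poincare}, $\cE(f)=o(1)\Tr f^2$ and $W_m\leq CR(u^2N)^{-1}\Tr f^2=o(1)\Tr f^2$. Let $M(\xi)$ be the number of red sites of $\xi$. Outside $H_m$ it is at most $uN$. So, for large $N$,
$$\sum_\xi M(\xi)F(\xi)^2\leq2uN\Tr f^2.$$

Let $\mathsf t_j$ be the operator on $\cH$ which exchanges sites $j,j+1$ in the pair $(a,b)$. We claim that
\begin{equation}\label{symm}
\sum_j\|(1-\mathsf t_j)f\|_2^2\leq C\cE(f)+C\sum_\xi M(\xi)F(\xi)^2.
\end{equation}
The entries of $(1-\mathsf t_j)f$ with $a\neq b$ on the bond are bounded by the triangle inequality, and contribute to the last sum. The other entries vanish unless they belong to a diagram with no red site on the bond and with $a_j\neq a_{j+1}$. For these, use the second line of (\ref{exchange}) if $c_j=c_{j+1}$, and (\ref{convert}) if $c_j\neq c_{j+1}$. This proves (\ref{symm}).

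Fix an integer $k$, and cut $[1,N]$ into {\sl cells} with lengths in $[k,2k)$. For a cell $I$, let $P_I$ be the projection of $\cH$ on the vectors which are supported on $a|_I=b|_I$ and are invariant under permutations of $I$. Let $M_I$ be multiplication by the number of sites of $I$ where $a\neq b$. The positive operators $1-P_I$ and $M_I+\sum_{j,j+1\in I}(1-\mathsf t_j)^2$ act only on $I$ and have the same kernel. So the first is at most a constant, depending on $k$, times the second. By (\ref{symm}), the operator $\mathcal N=\sum_I(1-P_I)$ satisfies $\Tr(f^2\mathcal N)\leq C_kuN\Tr f^2$ for large $N$. Let $\mathcal P$ be the spectral projection on $\{\mathcal N\leq2C_kuN\}$. Then
$$\tfrac12\|\bar\omega\|_p^p\leq\Tr(\bar\omega^p\mathcal P)\leq\|\bar\omega\|_p^{p-1}\Tr(\bar\omega\mathcal P),$$
that is, $\|\bar\omega\|_p\leq2\Tr(\bar\omega\mathcal P)$.

We have $\mathcal P\leq\sum_e|e\rangle\langle e|$, where the unit vectors $e$ are constructed as follows. Choose at most $2C_kuN$ cells and fix $a$ and $b$ on them. In every other cell fix the number of particles. Take the normalized sum over all configurations $a=b$ with these numbers. There are at most $(4k+2)^{N/k}4^{4kC_kuN}$ such vectors.

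Let $A$ and $A'$ be the sets of words $a$ and $b$ which occur in $e$. Two words of $A$ are joined by at most $4kN$ exchanges, so $\mu$ varies by a factor at most $e^{Ck}$ on $A$, and likewise on $A'$. Write $\tilde\rho_t(A)=\sum_{a\in A}\tilde\rho_t(a,a)\leq1$. Positivity of $\tilde\rho_t$ and Cauchy--Schwarz give
$$|\langle e,v_t\rangle|^2\leq e^{Ck}\frac{\tilde\rho_t(A)\tilde\rho_t(A')}{\sqrt{\mu(A)\mu(A')}}\leq e^{Ck}\sqrt{\frac{\tilde\rho_t(A)}{\mu(A)}\,\frac{\tilde\rho_t(A')}{\mu(A')}}.$$
Since $\E\tilde\rho_t=\mu$, the expectation is at most $e^{Ck}$. Inserting these bounds in (\ref{reduction}),
$$\limsup_{N\to\infty}\frac{\Delta S}N\leq(1+4kC_k)u\log4+\frac{\log(4k+2)}k.$$
Let $u\to0$, and then $k\to\infty$.

{\sl Necessity.} Assume that $\gamma\leq K'/N^2$ along a subsequence. By (\ref{conseq}), it is enough to show that $\Sigma:=\E\|G-\bar G\|_2^2$ is at least a positive multiple of $N$ along this subsequence. For $\gamma=0$, the two-point matrix solves the closed equation
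\begin{equation}\label{free}
dG=-i[dh,G]-\tfrac12[dh,[dh,G]]-\tfrac12\{\mathsf B,G-\bar G\}dt+J(e_1e_1^*-e_Ne_N^*)dt.
\end{equation}
Here $dh=\sum_j(e_{j+1}e_j^*dW^j+e_je_{j+1}^*d\bar W^j)$ is the one-particle hopping noise, with $dW^jd\bar W^j=dt$, and $\mathsf B=e_1e_1^*+e_Ne_N^*$.

The interaction adds a stochastic integral with respect to its own noise, and a drift $\mathcal R_t\,dt$. For $|i-j|\geq3$, omitting sites outside $[1,N]$,
$$\mathcal R_{ij}=-\frac\gamma2\Tr\Big(\rho\,c_j^\dagger\,c_i(n_{i-1}+n_{i+1})+\rho\,c_j^\dagger(n_{j-1}+n_{j+1})\,c_i\Big).$$
The other entries are $O(\gamma)$. Since $\|\sum_jz_jc_j\|^2=\sum_j|z_j|^2$, every operator $O$ satisfies $\sum_j|\Tr(\rho c_j^\dagger O)|^2\leq\|O\|^2$, and similarly $\sum_i|\Tr(\rho Oc_i)|^2\leq\|O\|^2$. Hence $\|\mathcal R_t\|_2\leq C\gamma\sqrt N$.

Run the stationary process, and let $\hat G_t$ be the conditional expectation of $G_t$ given $\rho_0$ and the hopping noise. It solves (\ref{free}) with an extra drift of norm at most $C\gamma\sqrt N$. Let $\bar G+Y_t$ solve (\ref{free}) with the same hopping noise and $Y_0=0$. The homogeneous part of (\ref{free}) contracts the Hilbert--Schmidt norm along every path. Therefore
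$$\|\hat G_t-\bar G-Y_t\|_2\leq\|G_0-\bar G\|_2+C\gamma t\sqrt N,$$
and by Jensen's inequality and stationarity,
\begin{equation}\label{compare}
(\E\|Y_t\|_2^2)^{1/2}\leq2\sqrt\Sigma+C\gamma t\sqrt N.
\end{equation}

Finally, $\bar G$ is stationary for the mean of (\ref{free}), so $\E Y_t=0$. By It\^o's formula, the numbers $y_i=\E(Y_t^2)_{ii}$ satisfy
$$y_i'=\sum_{j\sim i}(y_j-y_i+J^2)-\mathsf B_{ii}y_i-\E(Y\mathsf BY)_{ii}.$$
The last term is nonpositive. So $y_1(t)\leq2J^2\,\E\min(t,\zeta)\leq CJ^2\sqrt t$, where $\zeta$ is the exit time from $[1,N]$ of a simple random walk started at $1$. The same bound holds for $y_N$. Summing over $i$,
$$\frac d{dt}\E\|Y_t\|_2^2=2(N-1)J^2-2(y_1+y_N)\geq NJ^2$$
for $t\leq\eta N^2$, if $\eta$ is small enough. At $t=\eta N^2$, (\ref{compare}) becomes
$$c\sqrt{\eta N}\leq2\sqrt\Sigma+CK'\eta\sqrt N.$$
Taking $\eta$ small in terms of $K'$ gives $\Sigma\geq c'N$, with $c'>0$ depending only on $\alpha,\beta,K'$.
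\end{proof}

\end{document}
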